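\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Boolean degree $d$ functions on polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the Boolean functions of bounded degree on the isotropic $k$-spaces of a finite classical polar space, for all types of polar spaces and all sufficiently large $k$. This includes the dual polar graphs. A Boolean degree $d$ function is an integer combination of polynomially many simple functions, each attached to a subspace of codimension at most $d$, and only boundedly many of them are non-zero at any one vertex.

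For $d=1$ we obtain a complete classification, for all $k\geq2$, in every polar space of large rank. This proves a conjecture of Filmus and Ihringer.
\end{abstract}

\section{Introduction}

Nisan and Szegedy~\cite{NS} showed that a Boolean function of degree $d$ on the hypercube depends on a bounded number of coordinates. Filmus and Ihringer~\cite{FI19} asked for analogs on the classical association schemes, where Boolean degree $1$ functions had long been studied under the name of \emph{Cameron--Liebler classes}. Their two main objects were the Grassmann graphs and the polar spaces.

The vertices of the Grassmann graph $J_q(n,k)$ are the $k$-spaces $X$ of $\FF_q^n$. For a point ($1$-space) $p$ and a hyperplane $\pi$, write $p^+(X)=1_{p\subseteq X}$, $p^-=1-p^+$ and $\pi^+(X)=1_{X\subseteq\pi}$. A function has \emph{degree $d$} if it is a polynomial of degree at most $d$ in the $p^+$. A Boolean function $f$ on $J_q(n,k)$ is \emph{trivial} if $f$ or $1-f$ is one of $0$, $p^+$, $\pi^+$, or $p^++\pi^+$ with $p\not\subseteq\pi$. The following was proved for $q\leq5$ in~\cite{FI19}, building on work of Drudge, Gavrilyuk, Mogilnykh and Matkin, and for general $q$ in~\cite{Ihr24}; see also~\cite{Fil26}.

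\begin{theorem}[Filmus and Ihringer, Ihringer]\label{thm:grass1}
For every $q$ there is an $N(q)$ such that all Boolean degree $1$ functions on $J_q(n,k)$ are trivial if $n\geq N(q)$ and $k,n-k\geq2$. For $q\in\{2,3,4,5\}$ one can take $N(q)=5$.
\end{theorem}

For higher degree, a structure theorem was obtained very recently~\cite[Theorem 1.6]{FI26}. We state the part of it that we use.

\begin{theorem}[Filmus and Ihringer]\label{thm:grassd}
For all $q$ and $d$ there are constants $c$ and $k_0$ such that every Boolean degree $d$ function $g$ on $J_q(n,k)$ with $n\geq2k\geq2k_0$ and $\EE g\leq1/2$ can be written as
\[
 g(L)=\sum_{U\subseteq W}a_{UW}\,1_{U\subseteq L\subseteq W}.
\]
Here $1\leq\dim U+\codim W\leq d$, the $a_{UW}$ are integers with $|a_{UW}|\leq c$, and at most $cn^c$ of them are non-zero.
\end{theorem}

Much less is known for polar spaces. Let $V$ be a finite classical polar space of rank $n$ over $\FF_q$, and let $\Omega_k$ be the set of its isotropic $k$-spaces. (Throughout, $Sp(2n,q)$ with $q$ even is replaced by the isomorphic $O(2n+1,q)$.) The set $\Omega_n$ is the vertex set of the \emph{dual polar graph}. Filmus and Ihringer conjectured a classification of the Boolean degree $1$ functions on $\Omega_k$ for large $n$ \cite[Conjecture 5.1]{FI19}, and proved it for $O^+(2n,2)$ with $k,n-k\geq2$. Degree $1$ functions on dual polar graphs were studied in~\cite{DBD20,DBRSS19}. We know of no earlier structure theorem on polar spaces for $d\geq2$.

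One cannot expect a bounded description. If $e_1,f_1,\dots,e_n,f_n$ are hyperbolic pairs, then the $n$ isotropic points $p_i=\langle e_i+f_1+\dots+f_{i-1}\rangle$ are pairwise non-collinear, so $\sum_ip_i^+$ is Boolean. What remains bounded is the number of terms that are visible from a single vertex. For subspaces $A\subseteq B$ of $V$ put
\[
 \Omega(A,B)=\{X\in\Omega_k: X\subseteq B,\ X\cap B^\perp=A\}.
\]
If this set is non-empty, then we call it a \emph{cell} of \emph{order} $\codim B$. The indicator function of a cell of order $d$ has degree $d$. Our main result is a converse.

\begin{theorem}\label{thm:main}
For all $q$ and $d$ there are constants $c$ and $k_1$ such that the following holds in every polar space over $\FF_q$ of rank $n\geq k\geq k_1$. Every Boolean degree $d$ function $f$ on $\Omega_k$ with $\EE f\leq1/2$ can be written as
\[
 f=\sum_{1\leq\codim B\leq d}m_{A,B}\,1_{\Omega(A,B)},
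\]
where the $m_{A,B}$ are integers with $|m_{A,B}|\leq c$. Moreover:
\begin{enumerate}[(a)]
\item every $X\in\Omega_k$ lies in at most $c$ cells with $m_{A,B}\neq0$;
\item there are at most $cn^c$ cells with $m_{A,B}\neq0$;
\item $\EE f\leq q^{-k/3}$.
\end{enumerate}
\end{theorem}

The assumption $\EE f\leq1/2$ costs nothing, as we can pass to $1-f$. In three families of dual polar graphs we have $X^\perp=X$ for every vertex $X$, so $A=B^\perp$ for every cell, and the statement becomes particularly simple.

\begin{corollary}\label{cor:dual}
Let $f$ be a Boolean degree $d$ function with $\EE f\leq1/2$ on the dual polar graph of $O^+(2n,q)$, $U(2n,q)$, or $Sp(2n,q)$ with $q$ odd, where $n\geq k_1$. Then $f(X)=\sum_{A\subseteq X}m_A$, where $A$ runs over the subspaces of dimension $1,\dots,d$ and the $m_A$ are integers with $|m_A|\leq c$. At most $cn^c$ of the $m_A$ are non-zero, and at most $c$ of the corresponding subspaces lie in any one $X$.
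\end{corollary}

In degree $1$ we can treat all $k\geq2$. This proves \cite[Conjecture 5.1]{FI19}, with a threshold that does not depend on $k$.

\begin{theorem}\label{thm:deg1}
For every $q$ there is an $n_0(q)$ such that the following holds in every polar space over $\FF_q$ of rank $n\geq n_0(q)$, for all $2\leq k\leq n$. If $f$ is a Boolean degree $1$ function on $\Omega_k$, then $f$ or $1-f$ is a disjoint union of functions of the forms
\[
 p^+,\qquad \pi^+,\qquad (p^\perp)^+\wedge p^-,
\]
where $p$ is an isotropic point and $\pi$ is a hyperplane of $V$. For $q\in\{2,3,4,5\}$ and $k,n-k\geq2$, this holds for all $n\geq5$.
\end{theorem}

Our proofs take Theorems~\ref{thm:grass1} and~\ref{thm:grassd} as input. The case $d=1$, $k\leq n-2$ follows by restricting to maximal isotropic subspaces, as in~\cite{FI19}; we give the short argument in Section~\ref{sec:deg1}. This approach gives nothing when $k$ is close to $n$. Instead we use the classical embedding $L\mapsto L\oplus L^\perp$ of a Grassmann graph into a polar space, which doubles the degree (Section~\ref{sec:embed}). Theorem~\ref{thm:grassd} describes $f$ on each embedded Grassmann graph, but each of these is a tiny part of $\Omega_k$, and the main difficulty is to make the descriptions agree. We do so in Section~\ref{sec:degd}. We parametrize the subspaces near a vertex $X$ by a vector space, in such a way that the embedded Grassmann graphs through $X$ become random linear subspaces, and we read off the common description from the Fourier transform.

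Defining the coefficients by M\"obius inversion, and counting them by a rank argument and Ramsey's theorem, are ideas from~\cite{FI26}. The use of granular Fourier coefficients is similar to that in~\cite{GOSSW}. We close with open problems in Section~\ref{sec:future}.

\section{Preliminaries}

\subsection{Boolean functions}

A degree $d$ function on a set of $k$-spaces of $V$ can be written as $f(X)=\sum_{x\in X^d}w(x)$ for some $w\colon V^d\to\mathbb{R}$. The function $\pi^+=1-q^{1-k}\sum_{p\not\subseteq\pi}p^+$ has degree $1$.

Fix a non-trivial additive character $\psi$ of $\FF_q$. For a real function $\Phi$ on a vector space over $\FF_q$ and a linear functional $\xi$, let $\widehat\Phi(\xi)=\EE_t\Phi(t)\overline{\psi(\xi(t))}$. We use Parseval's identity and
\begin{equation}\label{eq:u2}
 \sum_\xi|\widehat\Phi(\xi)|^4=\EE_{t,t',t''}\Phi(t)\Phi(t')\Phi(t'')\Phi(t+t'-t'').
\end{equation}
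The M\"obius function of the subspace lattice is $\mu(B,B')=(-1)^sq^{\binom s2}$, where $s=\dim B'/B$.

\subsection{Polar spaces}

The vector space $V$ carries one of the following non-degenerate forms:
\begin{enumerate}[(a)]
\item a quadratic form $Q$, with $\ip xy=Q(x+y)-Q(x)-Q(y)$ and $\varepsilon=1$;
\item an alternating form $\ip\cdot\cdot$, with $q$ odd and $\varepsilon=-1$;
\item a Hermitian form $\ip\cdot\cdot$, with $\varepsilon=1$.
\end{enumerate}
Thus $\ip yx=\varepsilon\overline{\ip xy}$, where the bar is trivial in (a) and (b). Forms are linear in the first argument. A subspace is \emph{isotropic} if the form (that is, $Q$ in case (a)) vanishes on it, and a \emph{maximal} is an isotropic $n$-space. If $x$ is an isotropic vector and $\ip vx\neq0$, then $v+\lambda x$ is isotropic for some $\lambda\in\FF_q$.

For $O(2n+1,q)$ with $q$ even, the form $\ip\cdot\cdot$ has a $1$-dimensional radical, which is not isotropic. In this case we view $V$ as a hyperplane of a space $\hat V$ of type $O^+(2n+2,q)$. In all other cases we put $\hat V=V$. From now on $\perp$ is taken in $\hat V$, while codimensions are taken in $V$. So $B^{\perp\perp}=B$ for all $B$, and $X\cap V^\perp=0$ for isotropic $X\subseteq V$. Witt's theorem~\cite{Taylor} says that every isometry between two subspaces of $\hat V$ extends to $\hat V$.

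We fix a sesquilinear form $\beta$ on $\hat V$ with
\[
 \ip xy=\beta(x,y)+\varepsilon\overline{\beta(y,x)},\qquad\text{and}\qquad Q(x)=\beta(x,x)\ \text{ in case (a)}.
\]
In cases (b) and (c) a suitable scalar multiple of $\ip\cdot\cdot$ will do.

\subsection{Cells}

If $X\in\Omega_k$ and $X\subseteq B\subseteq V$, then the \emph{cell of $X$ in $B$} is $\Omega(X\cap B^\perp,B)$. We have $\dim(X\cap B^\perp)\leq\codim B$. Let $G_B$ be the group of isometries of $\hat V$ which fix $B^\perp$ pointwise. It preserves every subspace between $B$ and $V$, and it acts trivially on $V/B$.

\begin{lemma}\label{lem:cells}
Let $\cK=\Omega(A,B)$ be a cell.
\begin{enumerate}[(a)]
\item $G_B$ is transitive on $\cK$.
\item If a member of $\cK$ contains $D$, then the members of $\cK$ containing $D$ form the cell $\Omega(A+D,B\cap D^\perp)$.
\item $1_\cK$ has degree $\codim B$.
\end{enumerate}
\end{lemma}
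\begin{proof}
(a) For $X,X'\in\cK$, a linear bijection $X\to X'$ which fixes $A$ pointwise extends, by the identity on $B^\perp$, to an isometry $X+B^\perp\to X'+B^\perp$. Now apply Witt's theorem.

(b) This follows from $(B\cap D^\perp)^\perp=B^\perp+D$ and $(A+D)\cap B^\perp=A$.

(c) By M\"obius inversion, $1_\cK$ is a linear combination of functions $1_{A'\subseteq X\subseteq B}$ with $A'\subseteq B\cap B^\perp$ isotropic. The condition $A'\subseteq X$ is a product of $\dim A'$ point conditions. It implies $X\subseteq A'^\perp\cap V$, so $X\subseteq B$ only takes $\codim B-\dim A'$ further hyperplane conditions.
\end{proof}

We call $X,X'\in\Omega_k$ \emph{$s$-adjacent} if $X\cap X'$ has dimension $k-s$ and $X\cap X'^\perp=X\cap X'$. Equivalently, $X/(X\cap X')$ and $X'/(X\cap X')$ are $s$-spaces on which the form is a perfect pairing. If both lie in $\Omega(A,B)$, then $(X+X')\cap B^\perp=A$. So, again by Witt's theorem, $G_B$ is transitive on the ordered $s$-adjacent pairs in a cell. Two members of $\Omega(A,B)$ are \emph{opposite} if they are $(k-\dim A)$-adjacent.

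\section{Degree 1}\label{sec:deg1}

We start with the part of Theorem~\ref{thm:deg1} which only needs the maximals. The division into two types below is taken from~\cite{Fil26}.

\begin{proposition}\label{prop:deg1}
Let $k,n-k\geq2$, and suppose that all Boolean degree $1$ functions on $J_q(n,k)$ are trivial. Then the conclusion of Theorem~\ref{thm:deg1} holds for $\Omega_k$ in every polar space of rank $n$ over $\FF_q$.
\end{proposition}
\begin{proof}
Write $f=\sum_pw(p)p^+$, summing over the isotropic points. The constant function $1$ has all weights equal to $1/[k]$, where $[k]=(q^k-1)/(q-1)$. On a maximal $M$, the restriction of $f$ is trivial, and it determines the weights of the points of $M$~\cite{Kantor}.

Say that $M$ is \emph{positive} if $f|_M$ is one of
\[
 0,\qquad p^+,\qquad 1-\tau^+,\qquad 1-\tau^+-p^+\quad(p\not\subseteq\tau),
\]
where $\tau$ is a hyperplane of $M$. The weights of $1-\tau^+$ are $0$ on $\tau$ and $q^{1-k}$ off $\tau$. So all weights on a positive maximal lie in $q^{1-k}\ZZ$. On any other maximal, $1-f$ is in the list above, and no weight lies in $q^{1-k}\ZZ$. Hence two maximals with a common point are of the same type. By connectivity, and passing to $1-f$ if necessary, we may assume that all maximals are positive.

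Let $\cH$ be the set of points of integer weight. It meets each maximal $M$ in $M$ or in a hyperplane of $M$. If $\cH$ contains all points, then all weights are $0$ or $1$, and we are done. Otherwise $\cH$ is a geometric hyperplane of the polar space, so it is the section by a hyperplane $\pi$ of $V$~\cite{CS}. The list above now gives
\[
 f=1-\pi^++\sum_{p\in P_+}p^+-\sum_{p\in P_-}p^+,
\]
where the points of $P_-$ lie off $\pi$, and every maximal through a point of $P_+$ lies in $\pi$. So $p^\perp\cap V=\pi$ for $p\in P_+$, and $|P_+|\leq1$. Hence $1-f$ is the sum of the functions $p^+$, $p\in P_-$, and of either $\pi^+$ or $(p^\perp)^+\wedge p^-$. As $1-f$ is Boolean, the summands are disjoint.
\end{proof}

\section{Grassmann graphs inside polar spaces}\label{sec:embed}

From now on we fix $q$, $d\geq1$, and a Boolean degree $d$ function $f$ on $\Omega_k$. All subspaces called $B$ have codimension at most $b$, a constant to be chosen in Section~\ref{sec:local}. We assume that $k$ is large. The notations $O(\cdot)$ and $o(1)$ refer to $k\to\infty$. They may depend on $q$, $d$ and $b$, but on nothing else; in particular they do not depend on $n$. We write $\eta$ for any quantity bounded by $k^{O(1)}q^{-k/2}$.

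\subsection{A parametrization}

Fix $X\in\Omega_k$ and a complement $N$ of $X$ in $V$. For $B\supseteq X$, put
\[
 N_B=N\cap B,\qquad k_B=k-\dim(X\cap B^\perp).
\]
Then $N_B/(N_B\cap X^\perp)$ has dimension $k_B$. A tuple of vectors of $N$ is \emph{regular} if it is linearly independent modulo $X^\perp$.

Let $Y\subseteq N$ be a subspace with $Y\cap X^\perp=0$. Every functional on $Y$ is given by pairing with a vector of $X$. So there is a linear map $x\colon Y\to X$ with
\[
 \ip{y'}{x(y)}=-\beta(y',y)\qquad\text{for all }y,y'\in Y.
\]
Put $\tilde y=y+x(y)$. By the definition of $\beta$, the subspace $\tilde Y=\{\tilde y:y\in Y\}$ is isotropic. For a regular tuple $t=(u_1,\dots,u_j,y_1,\dots,y_j)$ with entries in $Y$, define
\begin{equation}\label{eq:Xt}
 X_t=\Bigl\{v+\sum_{i=1}^j\bigl(\ip v{u_i}\tilde y_i-\varepsilon\ip v{y_i}\tilde u_i\bigr):v\in X\Bigr\}.
\end{equation}
A different choice of $Y$ or $x$ changes $\tilde u_i$ and $\tilde y_i$ by vectors of $X$ which are orthogonal to all entries of $t$. Such vectors lie in $X_t$. Hence \emph{$X_t$ depends only on $t$}. This is the purpose of fixing $\beta$.

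\begin{lemma}\label{lem:embed}
Let $T$ be a regular $2h$-tuple in $N_B$. Let $E$ and $E'$ be the spans of its first and last $h$ entries, and let $Y=E\oplus E'$. There are an $h$-space $K\subseteq X$, paired perfectly with $E$, and a map $L\mapsto X_L$ from the $h$-spaces of $S=K\oplus\tilde E'$ to the cell of $X$ in $B$, both depending only on $E$ and $E'$, with the following properties.
\begin{enumerate}[(a)]
\item The function $L\mapsto f(X_L)$ has degree $2d$ on $J_q(2h,h)$.
\item $X_K=X$. For regular $t\in E^j\times E'^j$ we have $X_t=X_{L(t)}$, where
\[
 L(t)=\Bigl\{v+\sum_i\ip v{u_i}\tilde y_i:v\in K\Bigr\}.
\]
\item If $\dim(L\cap L')=h-1$, then $X_L$ and $X_{L'}$ are $2$-adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X^0=X\cap Y^\perp$. Let $K$ and $K'$ be complements of $X^0$ in $X\cap E'^\perp$ and in $X\cap E^\perp$, respectively, so that $X=X^0\oplus K\oplus K'$. The subspaces $S=K\oplus\tilde E'$ and $S'=K'\oplus\tilde E$ are isotropic, perfectly paired, and orthogonal to $X^0$. Put
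\[
 X_L=X^0\oplus L\oplus(S'\cap L^\perp).
\]
This is an isotropic $k$-space in $B$. A vector of $X_L\cap B^\perp$ is orthogonal to $S+S'$, so it lies in $X^0$. Hence $X_L\cap B^\perp=X^0\cap B^\perp=X\cap B^\perp$.

A vector lies in $X_L$ if and only if it is of the form $x^0+s+s'$, with $x^0\in X^0$, $s\in L$, $s'\in S'$ and $L\subseteq s'^\perp$. So each $p^+$ restricts to a function of degree $2$ in $L$, which proves (a).

The map in \eqref{eq:Xt} fixes $X^0$, sends $K$ to $L(t)$, and sends $K'$ to an $h$-space of $S'$. For $v\in K$ and $v'\in K'$, the pairing of the two images is
\[
 \sum_i\ip v{u_i}\bigl(\ip{y_i}{v'}-\varepsilon\overline{\ip{v'}{y_i}}\bigr)=0.
\]
So this $h$-space is $S'\cap L(t)^\perp$, which proves (b).

For (c), note that $L/(L\cap L')$ is paired perfectly with $(S'\cap L'^\perp)/(S'\cap(L+L')^\perp)$, and likewise with $L$ and $L'$ interchanged.
\end{proof}

In particular, $X_t\in\Omega_k$. For $0\leq j\leq2d$ we define a Boolean function on the vector space $N^{2j}$ by
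\[
 \Phi_j(t)=\begin{cases}f(X_t)&\text{if $t$ is regular,}\\0&\text{otherwise.}\end{cases}
\]
Thus $\Phi_0=f(X)$.

\subsection{Frames}

A \emph{frame} for $(X,B)$ is a regular $2h$-tuple $T$ in $N_B$ with $h=\lfloor k_B/2\rfloor$. Let $c_0,\dots,c_{2d}$ and $\delta$ be given by
\[
 \sum_{j=0}^{2d}c_jz^j=\prod_{s=1}^{2d}\frac{z-q^{-s}}{1-q^{-s}},\qquad\delta=q^{-4d^2}.
\]
The next lemma is our only use of Theorem~\ref{thm:grassd}.

\begin{lemma}\label{lem:frame}
For every frame $T$ there are a value $g_T\in\{0,1\}$ and functions $\Psi_j$ on $E^j\times E'^j$, for $0\leq j\leq2d$, such that:
\begin{enumerate}[(a)]
\item $f(X_L)=g_T$ for all but an $\eta$ fraction of the $L$;
\item the average of $|\Phi_j-\Psi_j|$ over $E^j\times E'^j$ is at most $\eta$;
\item all Fourier coefficients of $\Psi_j$ lie in $\delta\ZZ$;
\item $g_T=\sum_jc_j\EE\Psi_j$;
\item if $\Psi_{2d}$ is constant, then $g_T=f(X)$.
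\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:grassd}, in degree $2d$, to $L\mapsto f(X_L)$ or to its complement. This gives
\[
 f(X_L)=g_T+\sum a_{UW}1_{U\subseteq L\subseteq W},
\]
with $g_T\in\{0,1\}$, with integer coefficients, and with $\sum|a_{UW}|\leq k^{O(1)}$. Each flag $U\subseteq W$ in the sum has \emph{length} $\dim U+\codim_SW$ between $1$ and $2d$, so its indicator has mean at most $q^{-h}$. This proves (a).

Call a flag \emph{active} if $U\subseteq K\subseteq W$, and put
\[
 \Psi_j(t)=g_T+\sum_{\text{active}}a_{UW}\,1_{u_i\perp U\text{ and }\tilde y_i\in W\text{ for all }i\leq j}.
\]
Let $t\in E^j\times E'^j$ be random. It is regular with probability $1-O(q^{-h})$. For regular $t$ and an active flag, $U\subseteq L(t)\subseteq W$ holds precisely when $u_i\perp U$ and $\tilde y_i\in W$ for all $i$.

Now consider a flag which is not active. If $v\in U\setminus K$, then $v\in L(t)$ forces $v\in K+\spn(\tilde y_1,\dots,\tilde y_j)$. If a functional on $S$ vanishes on $W$ but not on $K$, then $L(t)\subseteq W$ forces its restriction to $K$ to lie in the span of the $\ip\cdot{u_i}$. Each of these events has probability at most $q^{j-h}$. A union bound gives (b).

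An active flag of length $s$ contributes to $\Psi_j$ the indicator of a subspace of codimension $js\leq4d^2$. Its Fourier coefficients are $0$ or $q^{-js}$, which proves (c). Its mean is $(q^{-s})^j$, so (d) follows from the choice of the $c_j$.

Finally, $\Psi_j$ is obtained from $\Psi_{2d}$ by setting some arguments to zero, and $\Psi_0=f(X)$. So (e) follows from (d) and $\sum_jc_j=1$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $T$ be a uniformly random frame, and let $t,t',t''$ be chosen uniformly and independently from $E^j\times E'^j$, where $j\leq2d$. Then the distribution of $(t,t',t'')$ is within $\eta$, in total variation, of the uniform distribution on $(N_B^{2j})^3$.
\end{lemma}
\begin{proof}
Under either distribution, the $6j$ vectors form a regular tuple with probability $1-\eta$. Both distributions are invariant under the linear automorphisms of $N_B$ that preserve $N_B\cap X^\perp$, and these act transitively on the regular $6j$-tuples.
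\end{proof}

\section{Degree $d$}\label{sec:degd}

We first show that $f$ is almost constant on every cell of bounded order. Then we show that the values on the cells through $X$ are controlled by one subspace $B_X$, which also determines $f(X)$. M\"obius inversion turns this into Theorem~\ref{thm:main}.

\subsection{Generic values}

Let $\cK=\Omega(A,B)$ be a cell. If $X\in\cK$ and $v\in B\setminus X^\perp$ is isotropic, then
\[
 X(v)=(X\cap v^\perp)+\langle v\rangle
\]
lies in $\cK$ and is $1$-adjacent to $X$.

\begin{lemma}\label{lem:connected}
The $1$-adjacency graph on $\cK$ is connected, of diameter at most $2k$. If $X,X',X''$ is a walk in it, then some member of $\cK$ is $2$-adjacent to both $X$ and $X''$.
\end{lemma}
\begin{proof}
Let $X\neq X'$ be in $\cK$, and let $I=X\cap X'$. If there is a $v\in X'\setminus X^\perp$, then $X(v)\cap X'$ properly contains $I$.

Suppose instead that $X'\subseteq X^\perp$. Since $X\cap(B^\perp+I)=I\neq X$, the space $B\cap I^\perp$ is not contained in $X^\perp$. Likewise it is not contained in $X'^\perp$. So it contains a vector $v$ outside both, and by adding a vector of $X$ we can make $v$ isotropic. Then $X(v)\supseteq I$ and $X'\not\subseteq X(v)^\perp$. Thus at most two steps are needed to enlarge the intersection with $X'$.

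For the second claim, choose an isotropic $v\in B$ and a vector $z\in X\cap X'\cap X''$ with $\ip zv\neq0$. This is possible since $X\cap X'\cap X''$ properly contains $A$. Let $J=X\cap X'\cap v^\perp$, and choose $x\in X\setminus X'$ and $x'\in X'\setminus X$ orthogonal to $v$. Then
\[
 X=J+\spn(z,x),\qquad X'(v)=J+\spn(v,x').
\]
We have $\ip z{x'}=\ip xv=0$, while $\ip zv$ and $\ip x{x'}$ are non-zero. So $X'(v)$ is $2$-adjacent to $X$, and by symmetry to $X''$.
\end{proof}

\begin{lemma}\label{lem:generic}
There is a value $\gamma(\cK)\in\{0,1\}$ which $f$ takes on all but an $\eta$ fraction of $\cK$.
\end{lemma}
\begin{proof}
Fix an embedded Grassmann graph in $\cK$, given by a frame, and choose a random edge of it. Its image under a random element of $G_B$ is a uniformly random $2$-adjacent pair in $\cK$, by Lemma~\ref{lem:embed}(c). Lemma~\ref{lem:frame}(a), applied to the translates of $f$ under $G_B$, shows that $f$ differs on such a pair with probability at most $\eta$.

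If the $1$-adjacency graph is bipartite, divide $\cK$ into its two \emph{parts}. Otherwise, let $\cK$ be the only part. By Lemma~\ref{lem:connected} and vertex-transitivity, two members of the same part are joined by a walk of even length $O(k)$, and hence by a path of $O(k)$ $2$-adjacent steps. We use the path argument of~\cite{BS}: choose a random pair in the same part, and a random shortest such path between them. By symmetry, each step of the path, when present, is a uniformly random $2$-adjacent pair. So $f$ differs on the two ends with probability at most $\eta$. Hence $f$ is constant on each part outside an $\eta$ fraction.

Suppose that there are two parts. For $\dim D\leq d$, the members of $\cK$ containing $D$, if there are any, induce a vertex-transitive graph with at least one edge, by Lemma~\ref{lem:cells}(a) and (b). So equally many of them lie in each part. This includes $D=0$. As $f$ has degree $d$, it has the same mean on both parts, and the two constants agree.
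\end{proof}

We write $\gamma(X,B)$ for $\gamma(\cK)$, where $\cK$ is the cell of $X$ in $B$. To compare it with the values $g_T$, we describe the subspaces opposite to $X$.

Let $X'\in\cK$ be opposite to $X$. Then $X+X'=X\oplus Y$ for a unique $k_B$-space $Y\subseteq N_B$ with $Y\cap X^\perp=0$. Moreover,
\[
 X'/A=\{\tilde y+\zeta(y):y\in Y\}
\]
for a linear map $\zeta\colon Y\to X/A$, and $\zeta$ is equivalent to the form $\omega(y,y')=\ip{\zeta(y)}{y'}$ on $Y$. The subspace $X'$ is isotropic precisely when $\omega$ is alternating, symmetric or skew-Hermitian, in the orthogonal, symplectic or unitary case, respectively. Call such forms \emph{admissible}. So the members of $\cK$ opposite to $X$ correspond bijectively to the pairs $(Y,\omega)$ with $\omega$ admissible.

\begin{lemma}\label{lem:opposite}
At least $1/20$ of the members of $\cK$ are opposite to $X$.
\end{lemma}
\begin{proof}
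Let $R$ be the subspace of isotropic vectors of $B\cap B^\perp$. Then $B/R$ is a non-degenerate polar space, say of rank $n'$ and with the usual parameter $e\geq0$. Every isotropic $k_B$-space of $B/R$ is the image of the same number of members of $\cK$, and opposition is decided in $B/R$. By~\cite[\S9.4]{BCN}, the number of these subspaces is
\[
 \genfrac{[}{]}{0pt}{}{n'}{k_B}_q\ \prod_{i=1}^{k_B}\bigl(q^{n'+e-i}+1\bigr).
\]
Counting the pairs $(Y,\omega)$ in $B/R$ shows that $q^{k_B(n'-k_B)}\prod_{i=1}^{k_B}q^{n'+e-i}$ of them are opposite to a given one. The ratio of the two numbers is at most $4\prod_{s\geq0}(1+2^{-s})<20$.
\end{proof}

\begin{lemma}\label{lem:even}
If $k_B$ is even, then $g_T=\gamma(X,B)$ for all but an $o(1)$ fraction of the frames $T$.
\end{lemma}
\begin{proof}
Let $T=(u_1,\dots,u_h,y_1,\dots,y_h)$ be a random frame. Given $E$ and $E'$, the subspace $L(T)$ is the graph of a uniformly random invertible map $K\to\tilde E'$. These graphs make up at least $1/16$ of $J_q(2h,h)$. By Lemma~\ref{lem:frame}(a), we have $f(X_T)=g_T$ with probability $1-o(1)$.

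On the other hand, $X_T$ is opposite to $X$. By \eqref{eq:Xt}, it corresponds to $Y=\spn T$ and the form $\omega$ with
\[
 \omega(y_i,u_i)=1,\qquad\omega(u_i,y_i)=-\varepsilon,
\]
all other values on the basis $T$ being zero. So $X_T$ is uniform among the pairs $(Y,\omega)$ with $\omega$ non-degenerate and hyperbolic. The number of such forms on $Y$ is the index in $GL(2h,q)$ of $Sp(2h,q)$, $O^+(2h,q)$ or $U(2h,q)$, respectively. By the order formulas for these groups, this is at least $1/8$ of the number of admissible forms.

With Lemma~\ref{lem:opposite}, $X_T$ is uniform on a subset of $\cK$ of density at least $1/160$. By Lemma~\ref{lem:generic}, we have $f(X_T)=\gamma(X,B)$ with probability $1-o(1)$.
\end{proof}

\subsection{The local structure}\label{sec:local}

A frequency $\xi$ of $\Phi_j$ is a tuple of $2j$ functionals on $N$. We regard these as functionals on $V$ which vanish on $X$. We say that $\xi$ \emph{vanishes on $B$} if all of them do.

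\begin{lemma}\label{lem:gap}
For all $j\leq2d$ and all $\xi$, either $|\widehat\Phi_j(\xi)|\geq\delta/2$ or $\widehat\Phi_j(\xi)=o(1)$.
\end{lemma}
\begin{proof}
Take a random frame $T$ for $(X,V)$, and let $a_T$ be the average of $\Phi_j(t)\overline{\psi(\xi(t))}$ over $E^j\times E'^j$. Lemma~\ref{lem:sample} gives
\[
 \EE a_T=\widehat\Phi_j(\xi)+o(1),\qquad\EE|a_T|^2=|\widehat\Phi_j(\xi)|^2+o(1).
\]
So $a_T=\widehat\Phi_j(\xi)+o(1)$ for some $T$. By Lemma~\ref{lem:frame}(b) and (c), $a_T$ is within $o(1)$ of $\delta\ZZ$.
\end{proof}

Call $\xi$ \emph{large} in the first case. By Parseval's identity, each $\Phi_j$ has at most $4\delta^{-2}$ large frequencies. Let $B_X\supseteq X$ be the largest subspace of $V$ on which all large frequencies of $\Phi_0,\dots,\Phi_{2d}$ vanish. Then
\[
 \codim B_X\leq b_0:=16d(2d+1)\delta^{-2}.
\]
We now fix $b=b_0+2$.

\begin{proposition}\label{prop:local}
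Let $X\in\Omega_k$.
\begin{enumerate}[(a)]
\item $\gamma(X,B)=\gamma(X,B+B_X)$ for all $B\supseteq X$ with $\codim B\leq b_0+1$.
\item $f(X)=\gamma(X,B_X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $B\supseteq X$ put
\[
 \lambda(B)=\sum_{j=0}^{2d}c_j\EE_{t\in N_B^{2j}}\Phi_j(t)=\sum_{j=0}^{2d}c_j\sum_{\xi\text{ vanishing on }B}\widehat\Phi_j(\xi).
\]
The last sum has boundedly many terms, and a large frequency vanishes on $B$ if and only if it vanishes on $B+B_X$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:lambda}
 \lambda(B)=\lambda(B+B_X)+o(1).
\end{equation}
So (a) follows once we show that
\begin{equation}\label{eq:link}
 \lambda(B)=\gamma(X,B)+o(1)\qquad\text{for }\codim B\leq b_0+1.
\end{equation}

\textbf{Case 1: $k_B$ is even.} Here we allow $\codim B\leq b$. By Lemma~\ref{lem:sample} and Lemma~\ref{lem:frame}(b) and (d), we have $\lambda(B)=\EE_Tg_T+o(1)$. Now apply Lemma~\ref{lem:even}.

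\textbf{Case 2: $k_B$ is odd.} Let $\cK=\Omega(A,B)$ be the cell of $X$ in $B$. For a point $p\subseteq X$ outside $A$, put $B_p=B\cap p^\perp$. The cell of $X$ in $B_p$ is the set $\cK_p$ of members of $\cK$ through $p$, and $k_{B_p}$ is even. We have $B_p+B_X=B+B_X$ unless $p\subseteq(B\cap B_X)^\perp$, which excludes only $O(1)$ points. For all other $p$, Case~1 and \eqref{eq:lambda} give
\[
 \gamma(\cK_p)=\lambda(B_p)+o(1)=\lambda(B)+o(1).
\]
So there is a $\gamma_X\in\{0,1\}$ such that $\lambda(B)=\gamma_X+o(1)$, and $\gamma(\cK_p)=\gamma_X$ for all but $O(1)$ points $p$ of $X$.

This applies to every member of $\cK$. Two $1$-adjacent members share a $(k-1)$-space, so they have the same value $\gamma_X$. By Lemma~\ref{lem:connected}, $\gamma_X$ is constant on $\cK$. Now choose a random $X'\in\cK$ and a random point $p\subseteq X'$ outside $A$. Given $p$, the subspace $X'$ is uniform in $\cK_p$. So the mean of $f$ on $\cK$ is $\EE_p\gamma(\cK_p)+o(1)=\gamma_X+o(1)$. Hence $\gamma_X=\gamma(\cK)$, which proves \eqref{eq:link}.

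\smallskip

We turn to (b). Let $B$ be $B_X$ or a subspace $B_X\cap p^\perp$ as above, chosen so that $k_B$ is even. Let $\Theta$ be the restriction of $\Phi_{2d}$ to $N_B^{4d}$, minus its mean. A non-zero Fourier coefficient of $\Theta$ is a sum of boundedly many $\widehat\Phi_{2d}(\xi)$ with $\xi$ not vanishing on $B$. As $B\subseteq B_X$, none of these $\xi$ is large. So all Fourier coefficients of $\Theta$ are $o(1)$, and $\sum_\xi|\widehat\Theta(\xi)|^4=o(1)$ by Parseval's identity.

By \eqref{eq:u2} and Lemma~\ref{lem:sample}, the corresponding sum for the restriction of $\Theta$ to $E^{2d}\times E'^{2d}$ is $o(1)$ on average over the frames $T$. So for most $T$, all Fourier coefficients of $\Psi_{2d}$ at non-zero frequencies are $o(1)$, by Lemma~\ref{lem:frame}(b). They lie in $\delta\ZZ$, so they vanish, and $\Psi_{2d}$ is constant. By Lemma~\ref{lem:frame}(e), $g_T=f(X)$ for most $T$. Lemma~\ref{lem:even} and (a) now give
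\[
 f(X)=\gamma(X,B)=\gamma(X,B_X).\qedhere
\]
\end{proof}

\subsection{The coefficients}

For a cell $\Omega(A,B)$ of order at most $b_0$, and any $X$ in it, define
\begin{equation}\label{eq:m}
 m_{A,B}=\sum_{B\subseteq B'\subseteq V}\mu(B,B')\,\gamma(X,B').
\end{equation}
This does not depend on $X$, because $X\cap B'^\perp=A\cap B'^\perp$. It is an integer of size $O(1)$. We also denote it by $m(X,B)$.

Fix $X$. The numbers $m(X,B)$, for $B\supseteq X$ of codimension at most $b_0$, are the unique solution of the equations $\gamma(X,B)=\sum_{B'\supseteq B}m(X,B')$. By Proposition~\ref{prop:local}(a), we get another solution if we replace $m(X,B')$ by $0$ whenever $B'\not\supseteq B_X$. Together with Proposition~\ref{prop:local}(b), this shows that
\begin{equation}\label{eq:rep}
 m(X,B)=0\ \text{ unless }B\supseteq B_X,\qquad\text{and}\qquad f(X)=\sum_{\substack{B\supseteq X\\\codim B\leq b_0}}m(X,B).
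\end{equation}
Next we remove the terms of order greater than $d$.

\begin{lemma}\label{lem:order}
If $d<\codim B\leq b_0$, then $m_{A,B}=0$.
\end{lemma}
\begin{proof}
Fix $X\in\Omega(A,B)$. For $B\subseteq B'\subseteq V$, let
\[
 \cO(B')=\{X'\in\Omega(A\cap B'^\perp,B'):X'+B=B'\}.
\]
A member $X'$ of $\cO(B')$ satisfies $X'\cap B^\perp=X'\cap B'^\perp=A\cap B'^\perp$. Between two members there is a linear bijection which fixes this subspace pointwise and commutes with the projections onto $B'/B$. It preserves pairings with $B^\perp$. By Witt's theorem, $\cO(B')$ is a single $G_B$-orbit, provided that it is non-empty.

Let $X'$ be a random subspace opposite to $X$ in the cell of $X$ in $B'$, and write $X+X'=X\oplus Y$. Then $Y$ is spanned by a random regular tuple in $N_{B'}$. Its first $\dim B'/B$ entries are almost uniform and independent, so they span $B'$ modulo $B$ with probability at least $1/4$. By Lemma~\ref{lem:opposite}, $\cO(B')$ has density at least $1/80$ in its cell. Let $F(B')$ be the mean of $f$ on $\cO(B')$. Then $F(B')=\gamma(X,B')+o(1)$ by Lemma~\ref{lem:generic}. As $m_{A,B}$ is an integer, it suffices to show that
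\begin{equation}\label{eq:vanish}
 \sum_{B\subseteq B'\subseteq V}\mu(B,B')F(B')=0.
\end{equation}

Write $f(X')=\sum_{x\in X'^d}w(x)$. Averaging $f$ over $G_B$, we may assume that $w$ is $G_B$-invariant; this does not change $F$. By Witt's theorem, the $G_B$-orbit of a tuple $x$ with isotropic span is determined by two pieces of data:
\begin{itemize}
\item the images of the $x_i$ in $V/B$;
\item the linear map $\alpha\mapsto\sum_i\alpha_ix_i$, restricted to those $\alpha\in\FF_q^d$ for which the value lies in $B^\perp$.
\end{itemize}
Apply inclusion--exclusion to the second piece, and change the basis of $\FF_q^d$ in each resulting term. This expresses $f$ as a linear combination of functions
\[
 \nu(X')=\#\{x\in X'^d:\ x_i=z_i\text{ for }i\leq j,\ \ x_i\in v_i+B\text{ for }i>j\},
\]
with fixed $z_i\in B^\perp$ and $v_i\in V$.

Let $X'\in\cO(B')$. Then $1_{z_i\in X'}=1_{z_i\in A}\,1_{z_i\in B'^\perp}$, and
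\[
 |X'\cap(v_i+B)|=q^{k-\dim B'/B}\,1_{v_i\in B'}=\frac{q^k}{|B^\perp|}\sum_{z\in B'^\perp}\psi(\ip{v_i}z).
\]
Hence there is a function $H$ on $(B^\perp)^d$, independent of $B'$, with
\[
 F(B')=\sum_{z\in(B'^\perp)^d}H(z).
\]
For a tuple $z$, put $Z=V\cap z_1^\perp\cap\dots\cap z_d^\perp$. The coefficient of $H(z)$ in \eqref{eq:vanish} is $\sum_{B\subseteq B'\subseteq Z}\mu(B,B')$, which vanishes unless $Z=B$. But $\codim Z\leq d<\codim B$.
\end{proof}

\subsection{The number of terms}

By \eqref{eq:rep}, every $X$ lies in fewer than $\ell$ cells with $m_{A,B}\neq0$, for a constant $\ell=\ell(q,d)$. This local bound implies a global one.

\begin{lemma}\label{lem:count}
The number of cells with $1\leq\codim B\leq d$ and $m_{A,B}\neq0$ is at most $n^{O(1)}$.
\end{lemma}
\begin{proof}
For each such cell choose a linear bijection $\varphi\colon\FF_q^s\to B^\perp$ which maps the first $a=\dim A$ standard basis vectors to a basis of $A$. Here $s\leq d+1$, and distinct cells give distinct maps. Divide the maps into $O(1)$ groups according to $s$, $a$, and the form $\beta(\varphi(\cdot),\varphi(\cdot))$ on $\FF_q^s$. Call two maps $\varphi,\varphi'$ in one group \emph{close} if
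\[
 \beta(\varphi(\alpha),\varphi'(\alpha'))=\beta(\varphi'(\alpha),\varphi(\alpha'))=\beta(\varphi(\alpha),\varphi(\alpha'))\qquad\text{for all }\alpha,\alpha'\in\FF_q^s.
\]

Closeness is a system of $2s^2$ equations. So its indicator is given by a polynomial over $\FF_q$ of bounded degree in the coordinates of $\varphi$ and $\varphi'$. The closeness matrix therefore has rank $n^{O(1)}$ over $\FF_q$. On a set of pairwise non-close maps it is the identity matrix, so such a set has size $n^{O(1)}$. By the Erd\H{o}s--Szekeres bound for Ramsey numbers, it remains to show that a set of pairwise close maps has size $O(1)$.

Suppose that there is a set of more than $q^{s^2(\ell+1)}$ pairwise close maps. We first find a subspace $\Lambda\neq\FF_q^s$ and maps $\varphi_1,\dots,\varphi_\ell$ in it which agree on $\Lambda$ and satisfy
\begin{equation}\label{eq:sunflower}
 \varphi_i(\alpha)\notin\sum_{j<i}\im\varphi_j\qquad\text{for all $i$ and all }\alpha\notin\Lambda.
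\end{equation}
This is the usual sunflower argument. Start with $\Lambda=0$ and choose the $\varphi_i$ greedily. If we get stuck, then every map sends some $\alpha\notin\Lambda$ into a fixed set of at most $q^{s\ell}$ vectors. So a $q^{-s(\ell+1)}$ fraction of the maps agree on a subspace properly containing $\Lambda$, and we start again with these. More than one map is left even after $s$ such restarts. As the maps are distinct, $\Lambda$ never becomes $\FF_q^s$, and the selection eventually succeeds.

Let $\Omega(A_i,B_i)$ be the cell of $\varphi_i$, and let $D=\sum_i\im(\varphi_i-\varphi_1)$. By closeness, $D$ is isotropic and $D\subseteq B_1$. We claim that $D\cap B_1^\perp=0$. Indeed, if $\sum_{i\geq2}(\varphi_i-\varphi_1)(\alpha_i)\in\im\varphi_1$, then \eqref{eq:sunflower} forces all $\alpha_i$ to lie in $\Lambda$, and the sum is zero.

Any member of $\Omega(A_1,B_1)$ contains a subspace of dimension $\dim D$ that meets $A_1$ trivially. By Witt's theorem, an element of $G_{B_1}$ maps this subspace to $D$. So some $X\in\Omega(A_1,B_1)$ contains $D$. Now $\varphi_i(\alpha)\equiv\varphi_1(\alpha)\pmod X$ for all $i$ and $\alpha$. Hence $X\perp\im\varphi_i$ and $X\cap\im\varphi_i=A_i$. Thus $X$ lies in all $\ell$ cells, a contradiction.
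\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:rep} and Lemma~\ref{lem:order}, $f$ is the sum of $m_{A,B}1_{\Omega(A,B)}$ over the cells of order at most $d$. The only cell of order $0$ is $\Omega_k$, and its coefficient is $\gamma(\Omega_k)$. Passing to $1-f$ exchanges the two possible values of $\gamma(\Omega_k)$, and Lemma~\ref{lem:generic} with $\EE f\leq1/2$ shows that $\gamma(\Omega_k)=0$. The same lemma gives $\EE f\leq\eta$, which proves (c). The coefficients are bounded by \eqref{eq:m}. Part (a) follows from \eqref{eq:rep}, and part (b) is Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg1}]
If $k\leq n-2$, then apply Theorem~\ref{thm:grass1} and Proposition~\ref{prop:deg1}. This also proves the statement for $q\leq5$.

If $k\geq n-1$, then $k$ is large. We may assume that $\EE f\leq1/2$ and apply Theorem~\ref{thm:main} with $d=1$. Since $\gamma(\Omega_k)=0$, equation \eqref{eq:m} gives $m_{A,\pi}=\gamma(\Omega(A,\pi))\in\{0,1\}$ for every hyperplane $\pi$. As $f$ is Boolean, it is a disjoint union of cells of order $1$. If $\pi=p^\perp\cap V$ for an isotropic point $p$, then the indicator of such a cell is $p^+$ or $(p^\perp)^+\wedge p^-$. Otherwise it is $\pi^+$.
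\end{proof}

\section{Future work}\label{sec:future}

Our thresholds are inherited from the Grassmann graph. The constant $k_1$ depends on the constant $k_0$ of Theorem~\ref{thm:grassd}, whose proof uses the density Hales--Jewett theorem. We have not settled the conjecture of~\cite{FI19} that one can take $N(q)=5$ for all $q$. By Proposition~\ref{prop:deg1}, it would imply Theorem~\ref{thm:deg1} for all $q$ whenever $n\geq5$ and $k,n-k\geq2$.

The forms graphs and the finite classical groups can be identified with large subsets of Grassmann graphs and dual polar graphs. They carry Boolean degree $1$ functions of density close to $1/2$, so their structure must be different. Our method does not apply to them, since it needs complete embedded Grassmann graphs.

An FKN theorem for the binary Grassmann graph was proved in~\cite{FLM}. It would be interesting to know whether the argument of Section~\ref{sec:degd} can transfer such approximate results to polar spaces. Finally, we do not know the correct exponent in Theorem~\ref{thm:main}(b). For $d=1$ this includes the question of how large a set of pairwise non-collinear points can be.

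\end{document}
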